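\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\li}{\operatorname{Li}_2}
\newcommand{\ee}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\eqref}

\title{Rademacher's coefficients and uniform asymptotics at roots of unity for the restricted partition product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Sullivan found the asymptotics of a fixed Laurent coefficient of $1/(q)_N$ at a fixed root of unity. We allow both the index and the root to vary with $N$. One formula describes every partial fraction coefficient at every primitive $k$th root of unity, with relative error $O(k/N)$ in each of its at most three terms. For $k$ up to a constant multiple of $N/\log N$ we obtain all the Laurent coefficients. It follows that the known leading term is valid for $k=o(N/\log^2N)$ and no further. We also locate a phase transition in the order of the pole, beyond which Rademacher's conjectured values are remarkably accurate but still not asymptotically correct.
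\end{abstract}

\section{Introduction}
\subsection{Restricted partitions}
Let $(q)_N:=\prod_{j=1}^N(1-q^j)$, so that $1/(q)_N$ generates the partitions with no more than $N$ parts. Throughout, $\xi=e^{2\pi ih/k}$ with $0\le h<k\le N$ and $(h,k)=1$. We write $N=sk+N_k$ with $0\le N_k<k$. Our subject is the Laurent series
\[
\frac1{(q)_N}=\sum_{m\ge -s}A_m(\xi,N)(q-\xi)^m .
\]
Its first coefficient is $A_{-s}(\xi,N)=(-\xi)^s/(k^{2s}s!\,(\xi)_{N_k})$. The numbers $C_{hk\ell}(N):=A_{-\ell}(\xi,N)$, for $1\le \ell\le s$, make up the partial fraction decomposition of $1/(q)_N$.

\subsection{Rademacher's conjecture}
Put $Z:=\pi^2/6$ and $\omega_{hk}:=e^{\pi i s(h,k)}$, where $s(h,k)$ is the Dedekind sum. Rademacher \cite[\S130]{Ra} decomposed $1/(q)_\infty$ into partial fractions with coefficients
\begin{equation}\label{cinf}
C_{hk\ell}(\infty)=-\frac{(\pi/k)^{5/2}}{12\sqrt3}\,\omega_{hk}\,\xi^\ell\,
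\Delta_y^{\ell-1}\sum_{j=0}^\infty\frac{(-Z(y+1)/k^2)^j}{j!\,\Gamma(j+5/2)}\bigg|_{y=1/24},
\end{equation}
where $\Delta_y$ is the forward difference. He conjectured that these are the limits of the $C_{hk\ell}(N)$. The computations of Sills and Zeilberger \cite{SZ} indicated otherwise, and the conjecture was disproved by Drmota and Gerhold \cite{DG} and by O'Sullivan \cite{OS16,OS16b}.

The strongest result we know of is O'Sullivan's \cite[Thm.~1.3]{OS20}. For fixed $m$ and $\xi$ it gives a complete asymptotic expansion, beginning
\begin{equation}\label{old}
A_m(\xi,N)=T^0_++T^0_-+O\big(N^{m-2}|w_0|^{-N/k}\big).
\end{equation}
Here $w_0\approx0.916-0.182i$, and $T^0_-$ and $T^0_+$ are $N^{m-1}w_0^{-N/k}$ and its conjugate, multiplied by explicit constants depending on $m$, $\xi$ and $N_k$. The implied constant depends on $m$ and $k$. At the other end of the principal part, \cite[Sect.~3]{SZ} has exact formulas when $s-\ell$ is fixed.

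These results do not reach the coefficients in between, or roots of growing order. They also leave open why $C_{hk\ell}(N)$ can be so close to $C_{hk\ell}(\infty)$, a question raised in \cite[Sect.~1.2]{OS20}. For instance, the data in \cite[Sect.~4]{SZ} suggest that $C_{01\ell}(24\ell)/C_{01\ell}(\infty)$ approaches $1$.

\subsection{Main results}
Our large parameter is $n:=N/k$. Set
\[
M:=m+s,\qquad \nu:=\frac Mn,\qquad \lambda:=1-\nu,\qquad \vt_r:=\Big\{\frac{N-r}k\Big\},\qquad
\beta:=\frac1{2N}\sum_{r=1}^{k-1}\vt_r\cot\frac{\pi hr}k ,
\]
with braces denoting the fractional part. Pairing $r$ with $k-r$ shows that
\begin{equation}\label{beta}
|\beta|\le (1+\log k)/(2\pi n).
\end{equation}
For $\Re x>0$ let
\[
P(x):=\frac{Z-\li(e^{-x})}x,\qquad f(x):=\frac x{e^x-1},\qquad D(x):=\frac1x\int_0^xf(t)\,dt .
\]
The asymptotics are governed by solutions of
\begin{equation}\label{sad}
D(x)=\lambda+i\beta x .
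\end{equation}
The function $D$ has a zero $x_0\approx1.6055276+7.4234262i$, with $1-e^{-x_0}=\overline{w_0}$. This is $-\overline{z_0}$ in the notation of \cite[Sect.~3.1]{OS20}. We need three solutions of \e{sad}, each continuous in $(\lambda,\beta)$ and constructed below. The solution $x_1$ is positive when $\beta=0$, and $x_+$, $x_-$ reduce to $x_0$, $\overline{x_0}$ when $\lambda=\beta=0$. With $\sigma:=\lambda+8|\beta|$, put
\begin{equation}\label{X}
\X:=\begin{cases}\{x_1\}&\text{if }\sigma>1/25,\\
\{x_1,x_+,x_-\}&\text{if }1/100\le\sigma\le1/25,\\
\{x_+,x_-\}&\text{if }\sigma<1/100.\end{cases}
\end{equation}
Let $V(x):=\lambda+2i\beta x-f(x)$ and
\begin{equation}\label{T}
T(x):=\frac{\omega_{hk}\sqrt{x/k}}{2\pi n\sqrt{V(x)}}\Big(-\frac{kN}{\xi x}\Big)^{m}
\exp\Big(nP(x)+\frac{mx}{2kN}\Big)\prod_{r=0}^{k-1}\big(1-\xi^re^{-x/k}\big)^{\vt_r-1/2}.
\end{equation}
Powers are principal, except that $\sqrt V$ has negative imaginary part at $x_+$ and positive imaginary part at $x_-$. Lastly, $\gamma_M:=\sqrt{2\pi M}(M/e)^M/M!=1+O(1/M)$.

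\begin{theorem}\label{main}
There is an absolute constant $\ee>0$ with the following property. Let $n\ge1/\ee$ and $1\le M\le n^2$, and suppose that $m\le\ee n$ or $|\beta|\le\ee$. Then
\begin{equation}\label{maineq}
A_m(\xi,N)=\gamma_M\sum_{x\in\X}T(x)\Big(1+O\Big(\frac1n+\frac{|m|}{n^2}\Big)\Big)
\end{equation}
with an absolute implied constant. If $m\le\ee n$ and $M\ge\delta n$ for some $\delta>0$, then for every $L\ge1$
\begin{equation}\label{full}
A_m(\xi,N)=\sum_{x\in\X}T(x)\Big(1+\frac{c_1(x)}n+\dots+\frac{c_{L-1}(x)}{n^{L-1}}+O(n^{-L})\Big).
\end{equation}
The $c_j(x)$ are given in Section \ref{pf}. They and the implied constant in \e{full} are bounded in terms of $\delta$ and $L$ alone.
\end{theorem}

Every $C_{hk\ell}(N)$ has $m<0$. So \e{maineq} covers all of them below the explicit top coefficient, with error $O(k/N)$ and no condition on $h$, $k$ or $\ell$ other than that $N/k$ be large. By \e{beta}, the alternative $|\beta|\le\ee$ holds for all $h$ when $k(1+\log k)\le 2\pi\ee N$. For such $k$ the next result supplies all remaining $m$.

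\begin{theorem}\label{poles}
Let $n\ge1/\ee$, $|\beta|\le\ee$ and $m\ge2n\log n$. Let $j_\pm$ be the largest integer $j\le N$ with $hj\equiv\pm1\bmod k$, and put $\zeta_\pm:=\xi e^{\mp2\pi i/(kj_\pm)}$. Then, with an absolute implied constant,
\[
A_m(\xi,N)=\sum_\pm\frac{\zeta_\pm\,\big(1+O(e^{-\ee m/n})\big)}{j_\pm^2\,(\zeta_\pm)_{N-j_\pm}\,(\zeta_\pm-\xi)^{m+1}} .
\]
\end{theorem}

We do not treat the case where $m>\ee n$ and $|\beta|>\ee$ both hold. It contains no partial fraction coefficient and requires $k\gg N/\log N$. A rough, nonrigorous calculation suggests that two solutions of \e{sad} merge there, near $\lambda=-0.26$, $|\beta|=0.04$, so that a formula of a different shape would be needed.

Theorem \ref{main} determines exactly how far the leading term of \e{old} is uniform in $k$.

\begin{theorem}\label{range}
Fix $m$ and let $\kappa:=x_0(1-e^{x_0})/2\approx15.93-7.64i$. If $n\to\infty$ with $n\beta^2$ bounded, then
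\[
A_m(\xi,N)=T_+^0e^{\kappa n\beta^2}\big(1+O(n^{-1/2})\big)+T_-^0e^{\bar\kappa n\beta^2}\big(1+O(n^{-1/2})\big).
\]
Hence $A_m(\xi,N)=\sum_\pm T^0_\pm(1+o(1))$ uniformly in $h$ for $k=o(N/\log^2N)$. This range is best possible: if $h=1$, $k\mid N$ and $N\sim ck\log^2k$ with $c>0$ fixed and $k\to\infty$, then
\[
A_m(\xi,N)/(T^0_++T^0_-)\to\exp\big(\bar\kappa/(4\pi^2c)\big)\ne1.
\]
\end{theorem}

Our last result is the comparison with Rademacher's values. For $0<\alpha<1$ let $x_\alpha$ be the positive root of $D(x)=\alpha$, and put
\[
d(\alpha):=\alpha\log\frac{eZ}{\alpha x_\alpha}-P(x_\alpha),\qquad
\Pi(\alpha):=\frac{\alpha\sqrt{x_\alpha}\,e^{(Z-\alpha x_\alpha)/(2k^2)}}{\sqrt{Z(\alpha-f(x_\alpha))}}\prod_{r=0}^{k-1}\big(1-\xi^re^{-x_\alpha/k}\big)^{\vt_r-1/2}.
\]

\begin{theorem}\label{rad}
There is an absolute constant $\alpha_c\approx0.0202$ for which the following hold. Fix $h/k$ and $\delta>0$, let $\alpha:=k\ell/N$, and let $N\to\infty$.
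\begin{enumerate}
\item If $\alpha\le\alpha_c-\delta$ then $C_{hk\ell}(N)=\sum_\pm T(x_\pm)(1+O(1/N))$, and the two terms have the same order of magnitude.
\item If $\alpha_c+\delta\le\alpha\le1-\delta$ then
\[
\frac{C_{hk\ell}(N)}{C_{hk\ell}(\infty)}=\Pi(\alpha)\,e^{-d(\alpha)N/k}\big(1+O(1/N)\big),\qquad 0<d(\alpha)\le\frac{\li(e^{-x_\alpha})}{x_\alpha}.
\]
\end{enumerate}
\end{theorem}

So the oscillations stop once $N/k$ is less than about $49.4\,\ell$. Since $x_\alpha\approx Z/\alpha$, the rate $d(\alpha)$ is then extremely small over a long interval. For example
\[
C_{01\ell}(24\ell)/C_{01\ell}(\infty)=\Pi\cdot e^{-c\ell}\big(1+O(1/\ell)\big)\quad\text{with}\quad|\Pi-1|<10^{-14},\quad c\approx4.35\times10^{-18}.
\]
This accounts for the agreement seen in \cite{SZ}, and also shows that the ratio tends to $0$ rather than $1$.

\subsection{Methods of proof}
As in \cite{DG,OS20}, we apply the saddle-point method to Cauchy's integral. Those papers supply the function $P$, the point $x_0$ and the idea of a path through $x_0$. Section 2 estimates the integrand uniformly in $k$, and the only unbounded correction to the leading exponential turns out to be a factor $e^{in\beta x}$. When $k\mid N$, the number $2N\beta$ is the cotangent sum studied in \cite{BC}. Related sums occur in estimates for $q$-Pochhammer symbols at roots of unity in \cite{BD}. The Debye function $D$ also appears in Szekeres' work on restricted partitions \cite{Sz}.

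Section 3 builds a suitable path for each $(\lambda,\beta)$, with the help of a minimum principle. Its decimal inequalities involve only finitely many values of elementary functions and $\li$, and the value of $x_0$. Section 4 includes the two degenerate cases, where a saddle-point approaches $0$ or $\pm2\pi i$. Theorems \ref{range} and \ref{rad} are deduced in Section 5.

\section{Estimating $1/(\xi e^{-x/(kN)})_N$}
\subsection{Away from the poles}
Let $\Omega:=\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge2\pi\}$. On $\Omega$ define
\[
\varphi_0(x):=\log\frac{x/k}{1-e^{-x/k}},\qquad\varphi_r(x):=\log\frac{1-\xi^r}{1-\xi^re^{-x/k}}\quad(1\le r<k),
\]
using the branches that vanish at $0$ and reading indices modulo $k$. Their sum is $\log(x/(1-e^{-x}))$. Put
\[
\Psi(x):=\int_0^1\log\frac{vx}{1-e^{-vx}}\,dv,\qquad \Phi(x):=1+\Psi(x)-\nu\log x+i\beta x .
\]
The functions $\Phi'$, $\Re\Phi$ and $e^{n\Phi}$ are single-valued on $\Omega\setminus\{0\}$. For $\Re x>0$ we have
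\begin{equation}\label{ids}
\Phi=P+\lambda\log x+i\beta x,\qquad -xP'=D=P+\log(1-e^{-x}),\qquad xD'=f-D .
\end{equation}
Hence \e{sad} says that $\Phi'(x)=0$, and at a solution $x^2\Phi''(x)=V(x)$.

Let $q=\xi e^{-\tau}$ with $\tau:=x/(kN)$. Since $(\xi)_{k-1}=k$,
\[
\frac1{(q)_N}=\frac{n^s}{s!\,(\xi)_{N_k}}\,x^{-s}F(x)\qquad\text{for}\qquad F(x):=\exp\sum_{j=1}^N\varphi_j(jx/N).
\]
Cauchy's formula becomes
\begin{equation}\label{int}
A_m(\xi,N)=\frac{\mathcal K}{2\pi i}\oint e^{n\Phi(x)}G(x)\frac{dx}x,\qquad\mathcal K:=\frac{(-kN/\xi)^m}{\sqrt{2\pi n}\,(\xi)_{N_k}},
\end{equation}
along any loop in $\Omega$ winding once around $0$, where
\[
G(x):=\frac{\sqrt{2\pi n}\,n^s}{s!}\,e^{-\tau}\Big(\frac\tau{1-e^{-\tau}}\Big)^{m+1}F(x)\,e^{-n(1+\Psi(x)+i\beta x)} .
\]
With $B_p(\cdot)$ and $B_p$ the Bernoulli polynomials and numbers, set
\begin{align*}
F_p(x)&:=\frac{(-1)^{p+1}x^p}{(p+1)!}\sum_{r=0}^{k-1}\Big(B_{p+1}(\vt_r)\varphi_r^{(p)}(x)-B_{p+1}(\{-r/k\})\varphi_r^{(p)}(0)\Big),\\
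G_0(x)&:=\exp\big(F_0(x)-in\beta x+m\tau/2\big),\\
g_p(x)&:=F_p(x)-\frac{B_{p+1}(\vt_0)}{p(p+1)}-\frac{m+1}n\,\frac{B_{p+1}\,(x/k^2)^{p+1}}{(p+1)\,(p+1)!}-\delta_{1,p}\frac x{2k^2}\qquad(p\ge1).
\end{align*}

\begin{prop}\label{EM}
On each compact subset of $\Omega$, and for each $L\ge1$,
\[
\log G=\log G_0+\sum_{p=1}^{L-1}\frac{g_p}{n^p}+O\Big(\frac{1+\nu}{n^L}\Big),\qquad \log G_0\ll1+\nu,\qquad g_p\ll1+\nu .
\]
The implied constants depend only on the compact set and on $L$ or $p$.
\end{prop}
\begin{proof}
We may take the compact set to be star-shaped about $0$. Partial fractions give
\[
\varphi_r''(x)=\sum_{l\equiv hr\ (k),\ l\ne0}(x-2\pi il)^{-2},\qquad\text{and so}\qquad\sum_r\sup|\varphi_r^{(p)}|\ll1\quad(p\ge2).
\]
Apply Euler--Maclaurin summation to $\log F$ on each residue class modulo $k$. The integrals add up to $n\Psi$, and we obtain
\[
\log F=n\Psi+\sum_{p=0}^{L}F_p/n^p+O(n^{-L}).
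\]
Clearly $F_p\ll1$ for $p\ge2$. In $F_0$ and $F_1$ we may replace $\varphi_r(x)$ by $\varphi_r'(0)x$ and $\varphi'_r(x)$ by $\varphi_r'(0)$, with total error $O(1)$. Now $\varphi_0'(0)=1/(2k)$, and for $r\ne0$
\[
\varphi_r'(0)=\frac1{2k}\Big(1-i\cot\frac{\pi hr}k\Big)=-\frac1{k^2}\sum_{l=0}^{k-1}l\,\xi^{-rl}.
\]
The first expression gives $F_0=in\beta x+O(1)$. The second gives $\sum_r\varphi_r'(0)\xi^{jr}=1/2-j/k$ for $0\le j<k$. As the Fourier series of $B_2(\{t\})$ converges absolutely, it follows that $F_1\ll1$. The other terms of $g_p$ come from Stirling's series for $s!=\Gamma(n+1-\vt_0)$ and the Taylor series of $\log(\tau/(1-e^{-\tau}))$. Finally, $|m|\le(1+\nu)n$.
\end{proof}

\begin{lemma}\label{TG}
For $\Re x>0$ we have $T(x)=\mathcal K\,e^{n\Phi(x)}G_0(x)/\sqrt{2\pi nV(x)}$.
\end{lemma}
\begin{proof}
Since $n\lambda=\vt_0-m$, we have $e^{n\Phi}G_0=x^{\vt_0-m}e^{nP+m\tau/2}e^{F_0}$, where
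\[
e^{F_0}=(x/k)^{1/2-\vt_0}\prod_{r=0}^{k-1}(1-\xi^re^{-x/k})^{\vt_r-1/2}\prod_{r=1}^{k-1}(1-\xi^r)^{1/2-\vt_r}.
\]
Here $\vt_r$ equals $\vt_0-r/k$ for $r\le N_k$ and $\vt_0-r/k+1$ for $r>N_k$. So the last product, divided by $(\xi)_{N_k}$, is $k^{-\vt_0}\prod_{r=1}^{k-1}(1-\xi^r)^{r/k-1/2}$. This new product has modulus $1$, by the symmetry $r\mapsto k-r$. Its argument is $\pi s(h,k)$, because $\arg(1-\xi^r)=\pi(\{hr/k\}-1/2)$.
\end{proof}

\subsection{Near the first pole}
Choose $r_0$ with $hr_0\equiv1\bmod k$ and write $\vt:=\vt_{r_0}$. Near $2\pi i$ we use the variables $z$ and $w$ given by
\[
x=2\pi i/(1+z),\qquad w=nz .
\]

\begin{prop}\label{near}
Let $\nu\ge1$ and $|\beta|\le1$. There are holomorphic functions $\psi$, $\eta$ on $|z|<1/3$ such that
\begin{equation}\label{loc}
\Phi(x)=z\log z-z+\psi(z),\qquad
e^{n\Phi}G\,\frac{dx}x=-\frac{n^{-\vt-1/2}}{\sqrt{2\pi}}\,\Gamma(w+\vt)\,n^{-w}e^{n\psi(z)+\eta(z)}\,dw .
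\end{equation}
For $|z|\le1/4$ they satisfy
\[
\psi'(z)=\frac{\nu}{1+z}+O(1),\qquad \psi'',\ \eta,\ \eta'\ll\nu,\qquad e^{\eta(z)}=\frac{z^{1/2-\vt}G_0(x)}{1+z}\,e^{O(\nu/n)} .
\]
Also $\Im\psi'(0)=-\pi/2$.
\end{prop}
\begin{proof}
We have $|x-2\pi i|\le\pi$. Remove the term $-\log(1-x/(2\pi i))$ from $\varphi_{r_0}(x)$. The proof of Proposition \ref{EM} applies on this disc to what is left. The removed term contributes $1+z\log(z/(1+z))$ to $\Psi$ and $(\vt-\frac12)\log(z/(1+z))$ to $F_0$. If there are $J$ integers $j\equiv r_0$ in $[1,N]$, its exact contribution to $F$ is
\[
\prod_{l=0}^{J-1}\frac{n+w}{w+\vt+l}=\frac{(n+w)^J\,\Gamma(w+\vt)}{\Gamma(w+\vt+J)}
=\frac{\Gamma(w+\vt)\,e^{n+w}}{\sqrt{2\pi}\,(n+w)^{w+\vt-1/2}}\,e^{O(1/n)},
\]
by Stirling's formula and $J=n+O(1)$. Therefore
\[
G=G_0\,\Gamma^*(w)\,e^{O(\nu/n)}\qquad\text{for}\qquad\Gamma^*(w):=\frac{\Gamma(w+\vt)}{\sqrt{2\pi}\,w^{w+\vt-1/2}e^{-w}},
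\]
where the error in the exponent is holomorphic in $|z|<1/3$. This gives \e{loc}, and the bounds follow from Cauchy's estimates. For small $z>0$ the point $x$ is imaginary, and $\Re\Phi'(x)=1/4$ because $\Psi(x)-x/4$ is even and real on $\mathbb R$. Since $dx/dz=-2\pi i$ at $z=0$, the last claim follows.
\end{proof}

\section{Moving the path of integration}
In this section $(\lambda,\beta)$ is any point of
\[
\mathcal P:=\{0\le\lambda<1,\ \beta\in\mathbb R\}\cup\{\lambda<0,\ \beta=0\}.
\]
Write $x=a+iy=\rho e^{i\theta}$, $u:=\Re\Phi$ and $b:=-\beta$. Conjugation changes the sign of $\beta$, so we assume $b\ge0$. For $a>0$,
\[
u=\Re P+\lambda\log\rho+by ,
\]
and thus $u(\bar x)\le u(x)$ when $y\ge0$. The partial fraction expansion of $1/x-1/(e^x-1)$ gives $\Re\Psi'\ge1/4$ for $a\le0$. From this, and the evenness of $\Psi-x/4$,
\begin{equation}\label{left}
\Re\Phi'(x)\ge1/4\quad(a\le0),\qquad u(-\bar x)=u(x)-a/2 .
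\end{equation}
Note that $u$ extends continuously to $\pm2\pi i$. We will use
\begin{equation}\label{I}
I(x):=xD(x)=Z-\sum_{j\ge1}\Big(\frac xj+\frac1{j^2}\Big)e^{-jx},\qquad|I(x)-Z|\le\frac{\rho+1}{e^a-1}.
\end{equation}
In particular
\begin{equation}\label{I2}
|I(x)-Z|<0.025\qquad\text{if }\rho\ge8.67\text{ and }|y|\le1.05a .
\end{equation}
Let $\theta_0:=\arg x_0\approx1.35780$ and $U:=\Re P(x_0)=-\log|w_0|\approx0.068076$. We have $|x_0|\approx7.59506$.

\subsection{Concavity}
Let $\mathcal A$ be the annular sector $7.3\le\rho\le8.67$, $|\theta-\theta_0|\le0.033$.

\begin{lemma}\label{conc}
\begin{enumerate}
\item Along circles centered at $0$ we have $d^2u/dy^2<0$ in the half-strip $a>0$, $|y|\le2\pi$, and also in the region $\rho\ge8.67$, $\cos\theta\ge0.4$.
\item $\Re P'>0$ for $y=\pm2\pi$ and $0<a\le2\pi$.
\item $\Re f>0$ for $a>0$ and $2\pi\le y\le5\pi/2$, and also on $\mathcal A$.
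\item If $b\le1/200$, then on $\mathcal A$ and $\overline{\mathcal A}$ we have $\partial^2u/\partial(\log\rho)^2=-\partial^2u/\partial\theta^2<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \e{ids}, along a circle $du/dy=b+\Im D/a$ and $d^2u/dy^2=-H/a^3$, where $H:=\Re I-a\Re f$. Since $I'=f$, the function $H$ satisfies the elliptic equation $\Delta H=(2/a)\,\partial H/\partial a$. So it obeys the strong minimum principle in $a>0$, and we examine it on the boundary of the half-strip.

By \e{I}, $H(a\pm2\pi i)=I(a)-af(a)$. This is positive because $f$ decreases on $(0,\infty)$. Also $H\to Z$ as $a\to\infty$, and $H(iy)=y^2/4$ for $|y|<2\pi$. At the corner, let $x=2\pi i+te^{i\alpha}$ with $-\pi/2\le\alpha\le0$. As $t\to0$,
\[
H=-2\pi(\alpha+\sin\alpha\cos\alpha)+o(1)\ge o(1).
\]
The other corner is symmetric. Hence $H>0$ in the half-strip. In the second region $a\ge3.46$ and $\rho\le2.5a$, so
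\[
|H-Z|\le\frac{(a+1)\rho+1}{e^a-1}<1.3<Z .
\]

(ii) On these segments $\Re P=(Z-\li(e^{-a}))\cdot a/(a^2+4\pi^2)$, a product of positive increasing factors, the first with positive derivative.

(iii), (iv) We have
\[
\Re f=e^{-a}\big(\rho\cos(y-\theta)-ae^{-a}\big)/|1-e^{-x}|^2 .
\]
In the half-strip of (iii), $\rho\cos(y-\theta)=a\cos y+y\sin y\ge\min(a,y)>ae^{-a}$.

On $\mathcal A$ we have $1.3\le a\le2.12$, $y\le8.54$, $\cos\theta\le0.244$ and $|y-2\pi-\theta|\le0.93$. It follows that $\Re f\ge e^{-a}(4.36-0.37)/1.62>2.4e^{-a}$. Also $\log|1-e^{-x}|\le e^{-a}$ and $\Re P\le(0.244Z+\li(e^{-1.3}))/7.3<0.1$. Hence
\[
\Re(f-D)>1.4e^{-2.12}-0.1>8.54/200 .
\]
As $u$ is harmonic and $\partial^2u/\partial(\log\rho)^2=\Re(D-f)+by$, this proves (iv).
\end{proof}

Let $\Lambda$ be the path that starts at $8.67e^{i\theta_0}$, follows the ray $\theta=\theta_0$ inwards to the line $y=2\pi$, and then runs left to $2\pi i$. Along the ray, $(\rho\Re P)''=-\Re f/\rho<0$ by (iii), and $\rho(\Re P-U)$ has a double zero at $x_0$. Together with (ii) this gives
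\begin{equation}\label{Lam}
\Re P\le U\ \text{ on }\Lambda,\text{ with equality only at }x_0 .
\end{equation}
Further out, $\li(e^{-a})<0.167$ for $\rho\ge8.67$ and $|\theta|\le\theta_0$. Therefore
\begin{equation}\label{Q}
u(\rho e^{\pm i\theta_0})\le Q(\rho):=0.515/\rho+\lambda\log\rho+b\rho\sin\theta_0\qquad(\rho\ge8.67),
\end{equation}
and $Q$ is a convex function of $\log\rho$.

\subsection{The saddle-points}
\begin{lemma}\label{x1}
Let $0\le\lambda<1$ and $\sigma>0$. Then $\Phi'$ has exactly one zero $x_1$ in
\[
\mathcal S:=\{a>0,\ |y|<\max(2\pi,1.05a)\},
\]
and it is simple. If $\sigma\le1/25$ then $|x_1|>9$.
\end{lemma}
\begin{proof}
Take $\mathcal S\cup\{|x|<1\}$, cut it off at a large radius, and remove small discs around $\pm2\pi i$. We claim that $\Phi'\notin(-\infty,0]$ on the boundary.

For $a\le0$ this follows from \e{left}, and on the horizontal sides from Lemma \ref{conc}(ii). On the sloping sides $\rho>8.67$ and $\cos2\theta=-41/841$, so $\rho^2\Re P'\ge41Z/841-0.025>0$ by \e{I2}. Near $\pm2\pi i$ we have $|\Im\Phi'|\to\infty$. On the large arc $\Phi'=i\beta+\lambda/x+O(\rho^{-2})$. This proves the claim.

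So $\Phi'$ has as many zeros as poles in the region. Its only pole is the simple one at $0$, and by \e{left} the zero lies in $\mathcal S$.

If $\sigma\le1/25$, no point of $\mathcal S$ with $\rho=9$ solves \e{sad}, since $|D|>0.17$ there by \e{I2}. For $\beta=0$ the zero is the positive root of $D=\lambda$, which exceeds $9$. Continuity of $x_1$ finishes the proof.
\end{proof}

\begin{lemma}\label{xp}
Let $\lambda\ge0$ and $\sigma\le1/25$. Then $\Phi'$ has exactly one zero $x_+$ with $|x_+-x_0|<1/4$ and one zero $x_-$ with $|x_--\overline{x_0}|<1/4$. They are simple, they lie inside $\mathcal A$ and $\overline{\mathcal A}$, and
\begin{equation}\label{up}
u(x_+)\ge U+1.99\lambda+7.17b .
\end{equation}
\end{lemma}
\begin{proof}
We have $|f(x_0)|>1.632$. On the disc $|x-x_0|\le1/4$, we have $|x|<7.846$, $|e^{-x}|<0.2579$ and $|1-e^{-x}|>0.8771$, whence $|f'|<2.93$. On its boundary, for either sign of $\beta$,
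\[
\big|I(x)-x(\lambda+i\beta x)-f(x_0)(x-x_0)\big|\le\frac{2.93}{32}+\frac{7.846}{25}<\frac{1.632}4 .
\]
Rouch\'e's theorem gives $x_+$, and conjugation gives $x_-$. The partial derivatives of $u(x_+)$ in $\lambda$ and $b$ are $\log|x_+|>1.99$ and $\Im x_+>7.17$. Integrating from $(0,0)$ gives \e{up}.
\end{proof}

\begin{lemma}\label{curve}
For $\beta=0$, the solution $x_+=x_+(\lambda)$ continues analytically to all $\lambda\le0$ within $a>0$, $2\pi<y<5\pi/2$. Its modulus increases with $\lambda$, and $x_+\to2\pi i$ as $\lambda\to-\infty$.
\end{lemma}
\begin{proof}
As long as $x_+$ is in this half-strip and $\lambda\le0$,
\begin{equation}\label{flow}
\frac{d\log x_+}{d\lambda}=\frac1{f(x_+)-\lambda}=-\frac1{V(x_+)},
\end{equation}
which has positive real part by Lemma \ref{conc}(iii). So $|x_+|\le|x_0|<5\pi/2$, and the top edge is never approached. On the bottom edge $\Im D=\Im P<0$. On the left edge $\Im D=(2\pi^2-y^2/4)/y>0$. Since $D(x_+)$ is real, the only boundary point that can be approached is $2\pi i$, and it is the only point where $D$ is unbounded.
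\end{proof}

\subsection{The path}
\begin{prop}\label{path}
Let $(\lambda,\beta)\in\mathcal P$ and let $\X$ be as in \e{X}. If $\sigma=1/25$ or $\sigma=1/100$, either of the two adjacent choices of $\X$ may be taken. There is a piecewise smooth loop in $\Omega\setminus\{0\}$, winding once around $0$, on which $u$ attains its maximum only at points of $\X$. The loop passes smoothly through each point of $\X$, and $u$ has negative second derivative along it there.
\end{prop}
\begin{proof}
It suffices to find such a path from $-2\pi i$ to $2\pi i$ through the right half-plane. Indeed, by \e{left} it can be closed along three sides of a long rectangle in the left half-plane, on which $u\le\max u(\pm2\pi i)$. A slight indentation at $\pm2\pi i$ then moves it into $\Omega$. When $x_1\in\X$ we write $x_1=Re^{i\theta_1}$.

\smallskip\noindent
\emph{Step 1: $x_1\in\X$, $|\Im x_1|<2\pi$ and $R\le2\sqrt2\pi$.} By Lemma \ref{x1}, $\X=\{x_1\}$. If $R<2\pi$, the circle $\rho=R$ is the required loop, by Lemma \ref{conc}(i) and \e{left}. Otherwise, follow this circle from $x_1$ in both directions to the lines $y=\pm2\pi$ and then go left. By Lemma \ref{conc}(i),(ii), $u$ decreases all the way.

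\smallskip\noindent
\emph{Step 2: estimates for the other positions of $x_1$.} Now $R\ge8.67$ and $|\tan\theta_1|\le1.05$. Put $c:=bR^2$. Equation \e{sad} gives
\begin{equation}\label{rel}
c\cos\theta_1=-\Im\big(I(x_1)e^{-i\theta_1}\big),\qquad\lambda R\cos\theta_1=\Re\big(I(x_1)e^{-2i\theta_1}\big),
\end{equation}
and so $c<1.77$ by \e{I2}. On the circle $\rho=R$,
\begin{equation}\label{circ}
\big|R(u-\lambda\log R)-Z\cos\theta-c\sin\theta\big|\le\li(e^{-R\cos\theta}).
\end{equation}
By Lemma \ref{conc}(i), $x_1$ is the unique maximum of $u$ on the arc $\cos\theta\ge0.4$. Comparing it with the point where $\tan\theta=c/Z$ shows that
\begin{equation}\label{low}
R\big(u(x_1)-\lambda\log R\big)\ge\sqrt{Z^2+c^2}-0.003 .
\end{equation}
For $0<\theta\le\theta_0$ with $\cos\theta\le0.4$, the quantity $\sqrt{Z^2+c^2}-Z\cos\theta-c\sin\theta$ decreases with $c\le1.77$ and increases with $\theta$. It exceeds $0.13$ for $\cos\theta\le0.4$ and exceeds $0.23$ for $\cos\theta\le0.3$. The right side of \e{circ} is less than $0.09$ for $\cos\theta\ge0.3$, and less than $0.167$ up to $\theta_0$. Also $0.515<Z\cos\theta_0+0.168$. We conclude that
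\begin{equation}\label{arc}
u<u(x_1)\ \text{ on }\{\rho=R,\ |\theta|\le\theta_0\}\setminus\{x_1\},\qquad Q(R)<u(x_1).
\end{equation}
Let $\mathcal L_R$ consist of this arc, the segments $8.67\le\rho\le R$ of the rays $\theta=\pm\theta_0$, and the paths $\Lambda$ and $\overline\Lambda$. By \e{Q}, $u\le\max(Q(8.67),Q(R))$ on the two segments.

\smallskip\noindent
\emph{Step 3: $\X=\{x_1\}$ in the situation of Step 2.} Put $W:=0.0681+\lambda\log8.67+8.48b$. Then $Q(8.67)\le W$, and $u\le W$ on $\Lambda\cup\overline\Lambda$ by \e{Lam}. So $\mathcal L_R$ will do if $u(x_1)>W$. By \e{low},
\begin{equation}\label{W}
u(x_1)-W\ge\lambda\log\frac R{8.67}+\frac{\sqrt{Z^2+c^2}-0.003}R-\frac{8.48c}{R^2}-0.0681 .
\end{equation}
Suppose $R\le22$. Drop the first term on the right and multiply by $R^2$, leaving a concave function of $R$. At $R=8.67$ it decreases with $c$ and exceeds $0.7$ at $c=1.77$. At $R=22$ it is at least
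\[
Z\sqrt{22^2-8.48^2}-0.066-0.0681\cdot22^2>0.3 .
\]
Suppose next $R>22$. Then $|I(x_1)-Z|<10^{-5}$, and \e{rel} gives
\[
\sqrt{Z^2+c^2}-0.82\lambda R-1.022c\ge\frac Z{\cos\theta_1}\big(0.18-1.022\sin\theta_1+1.64\sin^2\theta_1\big)-10^{-4}>0.003,
\]
because the quadratic exceeds $0.02$. Insert this in \e{W}, using $\log(R/8.67)>0.93$ and $1.022>22.48/R$. We find $u(x_1)-W\ge1.75\sigma-0.0681$, which is positive for $\sigma\ge1/25$.

\smallskip\noindent
\emph{Step 4: $\X=\{x_1,x_+,x_-\}$.} Step 2 applies, by Lemma \ref{x1}. From \e{up},
\[
Q(8.67)-u(x_+)\le-0.0085+0.17\lambda+1.31b\le-0.0085+0.17\sigma<0 .
\]
By \e{Lam} and \e{up}, also $u<u(x_+)$ on the parts of $\Lambda$ and $\overline\Lambda$ with $\rho\le7.3$. Modify $\mathcal L_R$ so that it crosses $\mathcal A$ along the radial segment through $x_+$, joined to $\Lambda$ by two circular arcs. Do the same in $\overline{\mathcal A}$ with $x_-$. By Lemma \ref{conc}(iv), $u$ has its unique maximum on each radial segment at $x_\pm$, and on each joining arc it is largest at an endpoint. With \e{arc}, the modified path is as required.

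\smallskip\noindent
\emph{Step 5: $\X=\{x_+,x_-\}$ and $\lambda\ge0$.} Use the path of Step 4 with $36$ in place of $R$. Both $Q(36)$ and the values of $u$ on the large arc are at most
\[
\sqrt{(Z/36)^2+(36b)^2}+\lambda\log36+0.005 .
\]
This is convex in $(\lambda,b)$, and is less than the right side of \e{up} at $(0,0)$, $(1/100,0)$ and $(0,1/800)$. So it is less than $u(x_+)$ whenever $\sigma\le1/100$.

\smallskip\noindent
\emph{Step 6: $\lambda<0$ and $\beta=0$.} The path is symmetric about the real axis. Its upper half follows $\rho=36$ from $\theta=0$ to $\theta_0$, then the ray inwards to $x_0$, and then the curve $x_+(\lambda')$ of Lemma \ref{curve} as $\lambda'$ falls from $0$ to $-\infty$. Before $x_0$ we have $\Re P\le U$ and $\rho\ge|x_0|$, so $u\le u(x_0)$. On the curve,
\[
\frac d{d\lambda'}u\big(x_+(\lambda')\big)=(\lambda-\lambda')\,\frac{d\log|x_+(\lambda')|}{d\lambda'},
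\]
and the last factor is positive. So the maximum is at $\lambda'=\lambda$ only, and is nondegenerate.
\end{proof}

\section{The asymptotics of $A_m(\xi,N)$}
\subsection{The saddle-point method}
Let $\mathcal L$ be a compact piecewise smooth path and let $\phi_0$ be holomorphic near it. Suppose $\Re\phi_0$ attains its maximum on $\mathcal L$ only at a smooth interior point, where $\phi_0'=0$ and the second derivative of $\Re\phi_0$ along $\mathcal L$ is negative. Let $\phi$ be holomorphic and sufficiently close to $\phi_0$ on a fixed neighborhood of $\mathcal L$, with nearby saddle-point $v_*$. Then, for $g$ holomorphic and bounded on that neighborhood and $\mu\ge1$,
\begin{equation}\label{lap}
\int_{\mathcal L}e^{\mu\phi}g\,dv=e^{\mu\phi(v_*)}\Big(\frac{2\pi}{-\mu\phi''(v_*)}\Big)^{1/2}\big(g(v_*)+O(\mu^{-1}\sup|g|)\big).
\end{equation}
The expansion continues to all orders in $1/\mu$, with constants independent of $\phi$ and $g$. This is the usual saddle-point method \cite[Ch.~4]{Ol}, \cite{OS19}. It is uniform because $(\phi(v_*)-\phi(v))^{1/2}$ is a coordinate on a disc of fixed size, and outside that disc the integrand is exponentially smaller.

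In the degenerate cases the effective parameter $\mu$ may stay bounded, and we compare with an exactly known integral instead.

\begin{lemma}\label{schw}
In this setting let $\chi$ and $\eta$ be holomorphic and bounded by a sufficiently small $\epsilon$, with $\chi(v_*)=\chi'(v_*)=\eta(v_*)=0$. Then
\[
\Big(1+\frac{\chi''(v_*)}{\phi''(v_*)}\Big)^{1/2}\int_{\mathcal L}e^{\mu(\phi+\chi)+\eta}g\,dv=\int_{\mathcal L}e^{\mu\phi}g\,dv+O\big(\epsilon\,\mu^{-3/2}|e^{\mu\phi(v_*)}|\sup|g|\big).
\]
\end{lemma}
\begin{proof}
Let $\mathcal J(\zeta)$ be the left side with $\zeta\chi$, $\zeta\eta$ in place of $\chi$, $\eta$. For a small fixed $c>0$, it is holomorphic in $|\zeta|\le c/\epsilon$ and \e{lap} applies there. The resulting main term does not depend on $\zeta$. Hence $\mathcal J(\zeta)-\mathcal J(0)\ll\mu^{-3/2}|e^{\mu\phi(v_*)}|\sup|g|$ on this disc, and Schwarz's lemma gains a factor $O(\epsilon)$ at $\zeta=1$.
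\end{proof}

\subsection{A saddle-point near $0$}\label{small}
Suppose $\nu\le2$ and $\nu\le\delta_1|1/4+i\beta|$, with $\delta_1$ a small absolute constant. Then $\sigma>1/25$. Since $\Psi'(0)=1/4$, the map $x\mapsto\nu/(\Psi'(x)+i\beta)$ is a contraction of $|x|\le2\delta_1$. Its fixed point is a zero of $\Phi'$ with positive real part, so it is $x_1$. Also $x_1\ll\nu$.

In \e{int} take $x=x_1v$ with $|v|=1$. Then
\[
n\Phi(x)=n\Phi(x_1)+M\big(v-1-\log v+\chi(v)\big),\qquad\chi(v):=\frac{\Psi(x)-\Psi(x_1)-\Psi'(x_1)(x-x_1)}\nu .
\]
Both $\chi$ and $\eta:=\log(G(x)/G(x_1))$ are $O(|x_1|)$ for $|v|\le2$, and $V(x_1)=\nu(1+\chi''(1))$. Moreover
\[
\frac1{2\pi i}\oint e^{M(v-1)}v^{-M-1}\,dv=\frac{\gamma_M}{\sqrt{2\pi M}} .
\]
Apply Lemma \ref{schw} with $\mu=M$, followed by Proposition \ref{EM} and Lemma \ref{TG}. This gives
\[
A_m(\xi,N)=\gamma_MT(x_1)\big(1+O(|x_1|/M+1/n)\big),
\]
which is \e{maineq} because $|x_1|/M\ll1/n$.

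\subsection{Saddle-points near $\pm2\pi i$}\label{big}
Suppose $\nu\ge K$ and $|\beta|\le1$. We will fix a small $\delta_2$, and then take $K$ and $n$ large. In this subsection $c$ denotes positive absolute constants.

In the notation of Proposition \ref{near}, the saddle-point equation is $z=e^{-\psi'(z)}$. The right side is a contraction of $|z|\le1/\nu$. Its fixed point $z_1$ satisfies
\[
|z_1|\asymp e^{-\nu},\qquad\arg z_1=\pi/2+O(\nu e^{-\nu}).
\]
For $\beta=0$ and $K$ large this is the point $x_+$ of Lemma \ref{curve}, since $D(x)=\log(x-2\pi i)+O(1)$ near $2\pi i$. It therefore continues $x_+$ to $|\beta|\le1$. Also
\begin{equation}\label{Vz}
V(x_+)=(1+z_1)^2\big(1+z_1\psi''(z_1)\big)/z_1 .
\end{equation}
Put $t:=nz_1$ and
\[
Y(w):=n\big(\psi(z)-\psi(z_1)-\psi'(z_1)(z-z_1)\big)+\eta(z)-\eta(z_1)\ll\frac\nu n\big(|w-t|^2+|w-t|\big).
\]
We define an upward path $\mathcal W$ in the $w$-plane. If $|t|\ge1$, it consists of the two rays from $-it$ through $t$ and through $-t$. If $|t|<1$, it consists of the two rays from $-\vt-1/2$ in the directions $e^{\pm3\pi i/4}$, together with a small positive circle about $-\vt$. In both cases, summing residues gives
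\begin{equation}\label{hank}
\frac1{2\pi i}\int_{\mathcal W}\Gamma(w+\vt)t^{-w}\,dw=t^\vt e^{-t}.
\end{equation}
Near $2\pi i$ we let the loop in \e{int} follow the part $\mathcal W'$ of $\mathcal W$ with $|z|\le\delta_2$. The loop runs downwards in $w$, which cancels the sign in \e{loc}. So this piece contributes to $A_m(\xi,N)$ the amount
\begin{equation}\label{piece}
\mathcal K\,\frac{n^{-\vt-1/2}}{\sqrt{2\pi}}\,e^{n\Phi(x_+)+t+\eta(z_1)}\,\mathcal I,\qquad
\mathcal I:=\frac1{2\pi i}\int_{\mathcal W'}\Gamma(w+\vt)t^{-w}e^{Y(w)}\,dw .
\end{equation}
The piece near $-2\pi i$ is the conjugate of the same construction for $\bar\xi$.

At the four endpoints, $|x|\ge2\pi(1+\delta_2/3)$ and $|\Re x|\gg\delta_2$. Join the two pieces by paths that keep these properties and lie in a fixed compact subset of $\Omega$. By Proposition \ref{EM}, these paths contribute at most
\[
|\mathcal K|(2\pi)^{-M}(1+\delta_2/3)^{-M}e^{O_{\delta_2}(n+\nu)}.
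\]
On the other hand $|T(x_+)|=|\mathcal K|(2\pi)^{-M}e^{O(n+\nu)}$. Since $M=n\nu$, the joining paths give $O(e^{-cM}|T(x_+)|)$ when $K$ and $n$ are large.

\begin{lemma}\label{gam}
If $\nu\le n$ then $\mathcal I=t^\vt e^{-t}\big(1+z_1\psi''(z_1)\big)^{-1/2}\big(1+O(\nu/n)\big)$. If $\nu\ge2\log n$ then $\mathcal I=t^\vt e^{Y(-\vt)}\big(1+O(e^{-c\nu})\big)$.
\end{lemma}
\begin{proof}
By the outer part of $\mathcal W$ we mean the two rays if $|t|<1$, and the part with $|w|\ge K_1|t|$ if $|t|\ge1$. Here $K_1$ is a large absolute constant. Put $S(w):=|w|\log(2+|w/t|)$. On the outer part, Stirling's formula gives
\[
\Gamma(w+\vt)t^{-w}\ll|t^\vt e^{-t}|\,e^{-2cS(w)},
\]
and on the outer part of $\mathcal W'$ we have $Y\ll\nu|w|^2/n=\nu|z||w|$. For $|z|\le\delta_2$ and $K$ large, concavity of the logarithm shows that
\[
\log(2+|z/z_1|)\ge\frac{|z|}{\delta_2}\log(2+\delta_2/|z_1|)\ge\frac{\nu|z|}{2\delta_2}.
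\]
Hence $Y\ll\delta_2S$, and we fix $\delta_2$ so that $|Y|\le cS$.

Let $\nu\le n$. On the outer part of $\mathcal W'$,
\[
\big(1+z_1\psi''(z_1)\big)^{1/2}e^Y-1\ll(\nu/n)|w|^2e^{cS}.
\]
So this part contributes $O(|t^\vt e^{-t}|\nu/n)$ to the difference between $(1+z_1\psi''(z_1))^{1/2}\mathcal I$ and \e{hank}. The same bound covers $\mathcal W\setminus\mathcal W'$. If $|t|<1$ it also covers the residue at $-\vt$, because $Y(-\vt)\ll\nu/n$.

If $|t|\ge1$, it remains to treat $|w|\le K_1|t|$. With $w=tv$,
\[
\Gamma(w+\vt)t^{-w}\,dw=\sqrt{2\pi}\,t^{\vt+1/2}e^{t(v\log v-v)}\,v^{\vt-1/2}\Gamma^*(tv)\,dv,
\]
and $\Gamma^*(tv)$ is bounded. The path in $v$ is fixed, and $t/|t|$ is close to $i$. We check the hypotheses of \e{lap} for the limiting phase, which is $w\log(w/i)-w$ on the rays from $1$ through $i$ and $-i$. Along the upper ray, its real part has second derivative $-\Im w/|w|^2$, so the unique maximum is at the saddle-point $i$. At $\bar w$ the real part is smaller by $\pi\Im w$. Thus Lemma \ref{schw} applies with $\mu=|t|$ and $\epsilon\ll\nu|z_1|$. The difference is again
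\[
\ll|t^\vt e^{-t}|\,\nu|z_1|/|t|=|t^\vt e^{-t}|\,\nu/n .
\]

Now let $\nu\ge2\log n$, so that $t\ll e^{-\nu/2}$. The residue at $-\vt$ is $t^\vt e^{Y(-\vt)}$, where $Y(-\vt)\ll\nu/n$. The rays contribute $\ll|t|^\vt\int e^{-cS(w)}|dw|\ll|t|^{\vt+c/2}$, since $|w|\ge1/2$ on them. This gives the second claim.
\end{proof}

For $\nu\le n$, insert Lemma \ref{gam} in \e{piece}. By Proposition \ref{near}, \e{Vz} and Lemma \ref{TG}, the result is $T(x_+)(1+O(\nu/n))$. The square root of $V(x_+)$ that appears is close to $z_1^{-1/2}$, so it has negative imaginary part. Together with the lower piece, this proves \e{maineq} for $\nu\ge K$.

\begin{proof}[Proof of Theorem \ref{poles}]
Here $\nu\ge2\log n$. By Lemma \ref{gam}, the piece \e{piece} equals the contribution of the pole $w=-\vt$, times $1+O(e^{-c\nu})$. That contribution is $T(x_+)e^{O(1+\nu/n)}$, so the joining paths are negligible. The pole is at $x=2\pi iN/j_+$, that is, at $q=\zeta_+$, and it contributes $-\operatorname{Res}_{q=\zeta_+}(q-\xi)^{-m-1}/(q)_N$. Now $\zeta_+$ is a primitive $j_+$th root of unity with $j_+>N/2$. So the residue of $1/(q)_N$ there is $-\zeta_+/(j_+^2(\zeta_+)_{N-j_+})$. The same holds for $\zeta_-$.
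\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf}
\begin{proof}
The hypothesis implies $\lambda\ge-\ee$ or $|\beta|\le\ee$. If $(\lambda,\beta)$ is not covered by Sections \ref{small} and \ref{big}, it lies within $\ee$ of the compact set
\[
\{\delta_1/4\le\nu\le1,\ |\beta|\le2/\delta_1\}\cup\{1\le\nu\le K,\ \beta=0\}\subset\mathcal P .
\]
It is therefore enough to prove the theorem in a neighborhood of each point of this set, and then to take $\ee$ small. In these neighborhoods $\gamma_M=1+O(1/n)$, and the saddle-points, being simple, continue analytically.

Fix such a point and an admissible $\X$, and use the loop of Proposition \ref{path} in \e{int}. For all nearby $(\lambda,\beta)$, \e{lap} applies in the variable $\log x$ at each point of $\X$ where the maximum is attained. By Proposition \ref{EM} and Lemma \ref{TG}, this point contributes $T(x)(1+O(1/n))$. The rest of the loop is exponentially smaller. So are the terms $T(x)$ for any other points of $\X$, which may therefore be included.

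If the loop has direction $\mathbf d$ in the $\log x$ plane at a saddle-point, the square root produced by \e{lap} has $\Im(\mathbf d\sqrt V)>0$. At $x_1$ we have $\mathbf d=i$. At $x_\pm$ we have $\mathbf d=\mp1$, or $\mathbf d=\pm1/V$ in Step 6 by \e{flow}. These give the branches specified after \e{T}, and \e{maineq} is proved.

For \e{full}, use the complete expansions in \e{lap} and Proposition \ref{EM}. The case of Section \ref{big} does not arise. In Section \ref{small} we now have $M\ge\delta n$, so \e{lap} applies directly to the phase $v-\log v+\chi(v)$. The coefficients are found by the usual rule. Expand
\[
\frac{G_0(xe^{it})}{G_0(x)}\exp\Big(n\big(\Phi(xe^{it})-\Phi(x)+V(x)t^2/2\big)+\sum_{p\ge1}\frac{g_p(xe^{it})}{n^p}\Big)
\]
in powers of $t$. Replace odd powers by $0$ and $t^{2j}$ by $(2j-1)!!\,(nV(x))^{-j}$. Then $c_j(x)$ is the coefficient of $n^{-j}$, with $\lambda$, $\beta$, $G_0$ and the $g_p$ held fixed.
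\end{proof}

\section{Comparison with the earlier formulas}
\begin{proof}[Proof of Theorem \ref{range}]
We have $\lambda\ll1/n$ and $\beta\ll n^{-1/2}$, so $\X=\{x_+,x_-\}$ and $x_+=x_0+O(|\beta|+1/n)$. Since $P'(x_0)=0$ and $1/(2P''(x_0))=\kappa$,
\[
\Phi(x_+)-\Phi(x_0)=-\kappa(\lambda/x_0+i\beta)^2+O\big((|\lambda|+|\beta|)^3\big)=\kappa\beta^2+O(n^{-3/2}).
\]
Let $T^*_+$ and $T^*_-$ be \e{T} at $x_0$ and $\overline{x_0}$, with $V$ replaced by $-f$ and the term $mx/(2kN)$ omitted. By Lemma \ref{TG} and Proposition \ref{EM},
\[
T(x_+)=T_+^*e^{\kappa n\beta^2}\big(1+O(n^{-1/2})\big),
\]
and similarly at $x_-$ with $\bar\kappa$. The terms $T^*_\pm$ have the same form as $T^0_\pm$. Fix $\xi$ and $N_k$, let $N\to\infty$, and compare with \e{old}. Since $w_0$ is not real, $T^*_\pm=T^0_\pm$. This proves the first claim, and the second follows from \e{beta}.

If $h=1$ and $k\mid N$ then
\[
n\beta=\frac1{2k}\sum_{1\le r<k/2}\Big(1-\frac{2r}k\Big)\cot\frac{\pi r}k=\frac{\log k}{2\pi}+O(1).
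\]
So $n\beta^2\to1/(4\pi^2c)$. Also $|T^0_+/T^0_-|\asymp e^{-2n\beta\Im x_0}\to0$, and the last claim follows.
\end{proof}

\begin{lemma}\label{inf}
As $\ell\to\infty$,
\[
C_{hk\ell}(\infty)=\frac{\omega_{hk}\sqrt{Z/k}}{2\pi\ell}\Big(-\frac{\xi eZ}{k^2\ell}\Big)^\ell e^{-Z/(2k^2)}\big(1+O(1/\ell)\big).
\]
\end{lemma}
\begin{proof}
Let $c=Z/k^2$. The difference in \e{cinf} is the average of the $(\ell-1)$th derivative at $y=1/24+t_1+\dots+t_{\ell-1}$, with the $t_j$ independent and uniform on $[0,1]$. Since $y\ll\ell$, this derivative is
\[
(-c)^{\ell-1}\sum_{j\ge0}\frac{(-c(y+1))^j}{j!\,\Gamma(j+\ell+3/2)}=\frac{(-c)^{\ell-1}}{\Gamma(\ell+3/2)}\Big(e^{-c(y+1)/\ell}+O(1/\ell)\Big).
\]
The variable $(y+1)/\ell$ has mean $1/2+O(1/\ell)$ and variance $O(1/\ell)$. So the average of the bracket is $e^{-c/2}+O(1/\ell)$. Now use $(\pi/k)^{5/2}/(12\sqrt3)=c^{3/2}\sqrt{k/(2\pi)}$ and Stirling's formula.
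\end{proof}

\begin{proof}[Proof of Theorem \ref{rad}]
Let $E_1(\alpha)$ and $E_+(\alpha)$ be the values of $\Re\Phi$ at $x_1=x_\alpha$ and $x_+$ when $(\lambda,\beta)=(\alpha,0)$. By \e{ids},
\[
E_1(\alpha)=\min_{x>0}\big(P(x)+\alpha\log x\big),\qquad\text{while}\qquad\alpha\log(eZ/\alpha)=\min_{x>0}\big(Z/x+\alpha\log x\big).
\]
The difference of these minima is $d(\alpha)$, and the stated bounds for $d(\alpha)$ follow.

On $(0,1/25]$ we have $(E_1-E_+)'=\log(x_\alpha/|x_+|)>0$, by Lemmas \ref{x1} and \ref{xp}. At $1/100$ we have $E_1<0.062<U\le E_+$. At $1/25$ we have $E_1>W>E_+$, by Step 3 of Proposition \ref{path} and $|x_+|<8.67$. Define $\alpha_c$ to be the unique root of $E_1=E_+$ in this interval. Its numerical value comes from $E_1\approx\alpha\log(eZ/\alpha)$ and the Taylor expansion $E_+\approx0.068076+2.0275\alpha+0.306\alpha^2$.

For fixed $k$ we have $(\lambda,\beta)=(\alpha,0)+O(1/N)$. By Lemma \ref{TG}, the terms of \e{maineq} at $x_1$ and $x_\pm$ are of order $n^{-1}(kN)^{-\ell}$ times $e^{nE_1(\alpha)}$ and $e^{nE_+(\alpha)}$, respectively. This proves (i), and shows that in case (ii) only $T(x_1)$ matters. There $x_1=x_\alpha+O(1/N)$ and $\Phi'(x_1)=0$. So we may replace $x_1$ by $x_\alpha$ in \e{T}, and $V$ by $\alpha-f(x_\alpha)$, with relative error $O(1/N)$. Dividing by the formula of Lemma \ref{inf} gives (ii).
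\end{proof}

\end{document}
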